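\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof of the Hyperplane Zeros Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine hull, expanding endomorphism of a torus, real analytic
set, Riemann--Lebesgue lemma}

\begin{document}

\begin{abstract}
Lawton showed that if $E$ is an expanding endomorphism of a torus, then
every real analytic set $S$ with $S\subseteq E(S)$ consists of finitely
many cosets of subtori, and so settled a conjecture of Lagarias and
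Wang. We give a short proof of his theorem in its full generality. We cut
$S$ into finitely many analytic manifolds, apply the pigeonhole principle
to them, and finish with the Riemann--Lebesgue lemma.
\end{abstract}

\maketitle

\section{Introduction}

Write $\TT^n=\RR^n/\ZZ^n$, let $\pi_n:\RR^n\to\TT^n$ be the quotient map,
and put $e(t)=\exp(2\pi\sqrt{-1}\,t)$. A \emph{subtorus} is a closed
connected subgroup of $\TT^n$. The subtori are the images under $\pi_n$
of the \emph{rational} subspaces of $\RR^n$, those spanned by integer
vectors. Let $\cE_n$ be the set of $n\times n$ integer matrices whose
eigenvalues all lie outside the closed unit disc. A matrix $E\in\cE_n$
acts on both $\RR^n$ and $\TT^n$, and $E^{-j}\to0$ as $j\to\infty$.
The following problem was posed in \cite{LW}.

\medskip
\noindent\emph{Hyperplane Zeros Conjecture.} Let $Z$ be the zero set of a
$\ZZ^n$-periodic real analytic function on $\RR^n$, and suppose that
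$Z\subseteq EZ+\ZZ^n$ for some $E\in\cE_n$. Then, modulo $\ZZ^n$, the set
$Z$ is a finite union of translates of rational subspaces.

\begin{rem}
The conjecture arose from work on lattice tilings by self-affine tiles,
for which a weaker theorem of Cerveau, Conze and Raugi \cite{CCR}
sufficed. It was proved by Lawton \cite{La}, whose proof is the only
earlier one that we know. A related problem, in which a subgroup of
$GL_n(\ZZ)$ with semisimple Zariski closure takes the place of $E$, is
treated by other methods in \cite[\S4]{CGHX}.
\end{rem}

A subset $X$ of $\RR^n$ or $\TT^n$ is \emph{real analytic} if each point
of the ambient space has an open neighborhood $O$ such that $X\cap O$ is
the zero set of a real analytic function on $O$. Such a set is closed,
but it need not have a global equation. Our purpose is to reprove the
main theorem of Lawton's paper \cite[Theorem 1.2]{La}. The conjecture is
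its special case $S=\pi_n(Z)$.

\begin{thm}[Lawton]\label{thm:main}
Let $E\in\cE_n$. Every real analytic subset $S$ of $\TT^n$ with
$S\subseteq E(S)$ is a finite union of cosets of subtori.
\end{thm}

By a \emph{piece} we mean a nonempty connected embedded real analytic
submanifold of $\RR^n$. It need not be closed, and it may be a point. We
write $A(X)$ for the affine hull of a nonempty set $X\subseteq\RR^n$. An
\emph{integer translate} is a translate by a vector of $\ZZ^n$.
Theorem \ref{thm:main} reduces to two independent statements.

\begin{thm}\label{thm:pieces}
For $E$ and $S$ as in Theorem \ref{thm:main}, there are an integer
$p\ge1$ and a finite set $\cP$ of pieces with these properties:
\begin{enumerate}
\item $E^pA(M)$ is an integer translate of $A(M)$ for each $M\in\cP$;
\item $S\subseteq\bigcup_{M\in\cP}\pi_n(A(M))$;
\item $\pi_n(E^jM)\subseteq S$ for each $M\in\cP$ and each $j\ge0$.
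\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dense}
Let $F\in\cE_n$, and let $M$ be a piece such that $FA(M)$ is an integer
translate of $A(M)$. Then $\bigcup_{j\ge0}\pi_n(F^jM)$ is dense in
$\pi_n(A(M))$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p$ and $\cP$ from Theorem \ref{thm:pieces}. By (1), Theorem
\ref{thm:dense} applies to $F=E^p$ and each $M\in\cP$. Since $S$ is
closed, (3) then gives $\overline{\pi_n(A(M))}\subseteq S$. Together
with (2), this yields
\[
S=\bigcup_{M\in\cP}\overline{\pi_n(A(M))}.
\]
If $A(M)=a+V$ with $V$ a linear subspace, then
$\overline{\pi_n(A(M))}$ is a coset of the subtorus
$\overline{\pi_n(V)}$.
\end{proof}

Theorem \ref{thm:pieces} is proved in Section 2 and Theorem
\ref{thm:dense} in Section 3. Beyond textbook analysis, we quote one
fact: the part of a real analytic set lying in a cube is a finite union
of pieces. This classical result of \L ojasiewicz is stated in
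Appendix A.

\begin{rem}
The proof in \cite{La} uses the detailed local form of \L ojasiewicz's
theorem. It also uses the stationarity of decreasing families of
analytic sets, results on singular loci, a desingularization by an
\'etale space, a theorem of Hiraide on positively expansive maps, the
compactness of the space of subtori, and induction on both $n$ and
$\dim S$. None of these further tools is needed here.
\end{rem}

\section{Recurrence Properties of Real Analytic Sets}

We use the identity theorem in the following form.

\begin{lem}\label{lem:identity}
Let $U$ be a nonempty open subset of a piece $M$. Every real analytic set
$X\subseteq\RR^n$ that contains $U$ contains $M$. In particular,
$A(U)=A(M)$.
\end{lem}

\begin{proof}
Let $W\supseteq U$ be the interior of $X\cap M$ in $M$, and let $x\in M$
lie in the closure of $W$. Take a local equation $f$ for $X$ at $x$, and
a connected open neighborhood $N$ of $x$ in $M$ on which $f$ is defined.
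The analytic function $f|_N$ vanishes on the nonempty open set $N\cap W$,
hence on $N$, so $x\in W$. Thus $W$ is open and closed in $M$, and $W=M$.
For the last assertion take $X=A(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieces}]
We may assume that $S$ is nonempty. Put $Z=\pi_n^{-1}(S)$. By Corollary
\ref{cor:finite}, $Z\cap[0,1]^n$ is a union of pieces $M_1,\dots,M_r$, so
$S=\bigcup_i\pi_n(M_i)$. Put $I=\{1,\dots,r\}$ and $A_i=A(M_i)$.

Since $S\subseteq E(S)$, each $M_i$ is covered by the pieces $EM_l+q$
with $l\in I$ and $q\in\ZZ^n$. By boundedness, finitely many of them
suffice. Each meets $M_i$ in a locally closed subset of $M_i$. A locally
closed set with empty interior is nowhere dense, so one of these subsets
has nonempty interior in $M_i$. We can therefore choose $\sigma(i)\in I$,
$q_i\in\ZZ^n$, and a nonempty open subset $U_i$ of $M_i$ such that
\[
U_i\subseteq EM_{\sigma(i)}+q_i .
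\]
By Lemma \ref{lem:identity} we have $A(U_i)=A_i$. Hence
\begin{equation}\label{eq:all}
A_i\subseteq EA_{\sigma(i)}+q_i,\qquad
\dim M_i\le\dim M_{\sigma(i)}\qquad(i\in I).
\end{equation}

Let $P$ be the set of periodic points of the map $\sigma:I\to I$, and
let $p=r!$. Then $\sigma(P)=P$, and $\sigma^p$ maps $I$ into $P$ and
fixes $P$ pointwise. By \eqref{eq:all}, neither $\dim A_i$ nor $\dim M_i$
decreases when $i$ is replaced by $\sigma(i)$, so both are constant on
each cycle of $\sigma$. As a submanifold of full dimension is open, we
obtain
\begin{equation}\label{eq:cycle}
A_i=EA_{\sigma(i)}+q_i,\qquad
U_i\text{ is open in }EM_{\sigma(i)}+q_i\qquad(i\in P).
\end{equation}
We check the three properties for $\cP=\{M_i:i\in P\}$.

(1) Iterate the equality in \eqref{eq:cycle} $p$ times, using
$E\ZZ^n\subseteq\ZZ^n$.

(2) Let $i\in I$ and $l=\sigma^p(i)\in P$. Iterating the inclusion in
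\eqref{eq:all} and then applying (1) gives
$\pi_n(M_i)\subseteq\pi_n(E^pA_l)=\pi_n(A_l)$.

(3) The sets $Z_j=E^{-j}Z$, $j\ge0$, are real analytic and invariant
under integer translations. We show by induction on $j$ that
$M_i\subseteq Z_j$ for all $i\in P$. This holds for $j=0$. Suppose that
it holds for $j$, and let $i\in P$. Then $Z_j$ contains $U_i$, so by
\eqref{eq:cycle} and Lemma \ref{lem:identity} it contains the whole piece
$EM_{\sigma(i)}+q_i$. Hence $M_{\sigma(i)}\subseteq Z_{j+1}$. Since
$\sigma(P)=P$, the induction is complete.
\end{proof}

\begin{rem}
The cycles of $\sigma$ have an antecedent in \cite[Lemma 5.2]{La}, where
$E$ permutes the components of an \'etale space over the top-dimensional
part of $S$. Lawton goes on to prove that these components are compact.
Here all dimensions are handled together, and nothing is required of the
boundaries of the pieces.
\end{rem}

\section{Asymptotic Distribution of Submanifolds}

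Fix a piece $M$. Write $A(M)=a+V$ with $V$ a linear subspace, and let $Q$
be the orthogonal projection of $\RR^n$ onto $V$. For a Borel probability
measure $\mu$ on $\RR^n$, put
$\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$.

\begin{lem}\label{lem:decay}
There is a Borel probability measure $\mu$ carried by $M$ such that
$\widehat\mu(\xi)\to0$ as $\|Q\xi\|\to\infty$.
\end{lem}

\begin{proof}
If $M$ is a point, then $Q=0$ and the point mass will do. Otherwise put
$d=\dim M$, $m=\dim V$, and $B=(0,1)^d$. Let $\varphi$ be an analytic
diffeomorphism of $B$ onto an open subset of $M$, and let $\mu$ be the
image of Lebesgue measure under $\varphi$.

The ranges of the differentials $d\varphi_t$, $t\in B$, together span
$V$. Indeed, if $v\in V$ is orthogonal to all of them, then
$x\mapsto v\cdot x$ is constant on $\varphi(B)$. By Lemma
\ref{lem:identity} it is constant on $a+V$, so $v=0$. We can thus choose
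$m$ points of $B$ at which these ranges have sum $V$. This means that
the analytic map
\[
\Psi:B^m\to V,\qquad
\Psi(t_1,\dots,t_m)=\sum_{s=1}^m\bigl(\varphi(t_s)-a\bigr),
\]
has rank $m$ somewhere. Some $m\times m$ minor of its Jacobian is then a
nonzero analytic function on the connected set $B^m$, and so vanishes
only on a null set. Off that set $\Psi$ is a submersion, hence locally a
projection in suitable smooth coordinates. Consequently the preimage
under $\Psi$ of every null set of $V$ is null, and the image of Lebesgue
measure under $\Psi$ has a density $g\in L^1(V)$. By Fubini's theorem,
\[
|\widehat\mu(\xi)|^m
=\Bigl|\int_{B^m}e(\xi\cdot\Psi(t))\,dt\Bigr|
=\Bigl|\int_V e(Q\xi\cdot w)\,g(w)\,dw\Bigr| .
\]
The Riemann--Lebesgue lemma on $V$ finishes the proof.
\end{proof}

\begin{rem}
Lemma \ref{lem:decay} is classical; see \cite[Ch.~VIII, \S3.2]{St} for a
quantitative version. The convolution device in the proof is Ragozin's
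\cite{Rag} (see also \cite{MV}). Passing from Fourier decay to
equidistribution by Weyl's criterion, as we do next, is the method used
for scalar dilations by Randol \cite{Ran} and Strichartz \cite{Str},
and surveyed in \cite{Co}. The idea of finding cosets in $S$ as limits
of forward images of a submanifold appears in \cite[\S3]{La}. That
argument follows tangent lines, and needs a direction with the largest
rate of expansion. The Fourier argument treats all of $V$ at once.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The hypothesis gives $FV=V$ and $\pi_n(F^jM)\subseteq\pi_n(a+V)$ for all
$j\ge0$. Put $H=\overline{\pi_n(V)}$ and $C=\pi_n(a)+H$. Let $\nu$ be the
Haar probability measure of $H$ translated to $C$. Let $\nu_j$ be the
image under $\pi_n\circ F^j$ of the measure $\mu$ of Lemma
\ref{lem:decay}. All these measures are carried by $C$. We claim that
\begin{equation}\label{eq:weak}
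\lim_{j\to\infty}\int f\,d\nu_j=\int f\,d\nu
\end{equation}
for every continuous function $f$ on $\TT^n$. Trigonometric polynomials
are uniformly dense, so it is enough to consider
$f(\pi_n(x))=e(k\cdot x)$ with $k\in\ZZ^n$.

If $k$ is orthogonal to $V$, then $f$ is constant on $C$ and
\eqref{eq:weak} is clear. Otherwise choose $v\in V$ with $k\cdot v=1/2$.
Translation by $\pi_n(v)$ preserves $\nu$ and changes the sign of $f$, so
$\int f\,d\nu=0$. On the other hand,
$\int f\,d\nu_j=\widehat\mu(\xi_j)$ with $\xi_j=(F^{\mathsf T})^jk$.
Since $F^{-j}v\in V$,
\[
\tfrac12=\xi_j\cdot F^{-j}v\le\|Q\xi_j\|\,\|F^{-j}v\| .
\]
As $F^{-j}v\to0$, this forces $\|Q\xi_j\|\to\infty$. Hence
$\widehat\mu(\xi_j)\to0$ by Lemma \ref{lem:decay}, and \eqref{eq:weak}
is proved.

Now let $f(y)$ be the distance from $y\in\TT^n$ to
$\bigcup_{j\ge0}\pi_n(F^jM)$. Then $\int f\,d\nu_j=0$ for every $j$, so
$\int f\,d\nu=0$. Since $f$ is continuous and nonnegative, it vanishes on
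the support of $\nu$, which is $C$. This proves Theorem
\ref{thm:dense}, and with it Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{\L ojasiewicz's Stratification Theorem}

A set $X\subseteq\RR^n$ is \emph{semianalytic} if each point of $\RR^n$
has an open neighborhood $O$ such that $X\cap O$ is a finite union of
sets of the form $\{f=0,\ g_1>0,\dots,g_s>0\}$, where $f,g_1,\dots,g_s$
are real analytic on $O$. We need only the following part of the
stratification theorem.

\begin{pro}[\L ojasiewicz \cite{Lo}; see {\cite[\S2]{BM}}]
\label{pro:loj}
Every semianalytic subset of $\RR^n$ is the union of a family of
connected embedded real analytic submanifolds of $\RR^n$ that is locally
finite in $\RR^n$.
\end{pro}

\begin{cor}\label{cor:finite}
For every real analytic set $Z\subseteq\RR^n$, the set $Z\cap[0,1]^n$ is
a finite union of pieces.
\end{cor}

\begin{proof}
This set is semianalytic, so Proposition \ref{pro:loj} applies to it.
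Only finitely many members of a locally finite family meet the compact
cube.
\end{proof}

\end{document}
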